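\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sy}[1]{\mathsf{#1}}
\newcommand{\mk}[1]{\mathsf{#1}^{\bullet}}
\newcommand{\Zero}{\sy{Zero}}
\newcommand{\Su}{\sy{S}}
\newcommand{\pito}{\Rightarrow}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\Dh}{\mathrm{dh}}
\newcommand{\irc}{\mathrm{irc}}
\newcommand{\pirc}{\mathrm{pirc}}
\newcommand{\pidc}{\mathrm{pidc}}
\newcommand{\pdt}{\mathrm{pdt}}
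\newcommand{\Cplx}{\mathit{Cplx}}
\newcommand{\Mark}{\mathit{Mark}}
\newcommand{\CP}{\mathit{CP}}
\newcommand{\Pol}{\mathit{Pol}}

\title{Exact Complexity Bounds for Parallel Term Rewriting\\ without Confluence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baudon, Fuhs and Gonnord reduce the runtime complexity of parallel-innermost
term rewriting to a sequential complexity problem. Their reduction gives an
upper bound in general and is exact for confluent systems. We give a reduction
that is exact for every term rewrite system and every input size. It marks a
critical path inside each rule and yields a relative rewrite system, so existing
techniques for sequential upper and lower bounds apply without a confluence
proof. The reduction extends to derivational complexity. We also show that the
loss of the earlier reduction can be exponential and is never worse, and that no
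reduction to ordinary, non-relative innermost rewriting can be exact, even up to
constant factors.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The time that a program needs on a machine with arbitrarily many processors is
called its \emph{span} or \emph{depth}~\cite{BG95,HS15}. For first-order programs
on algebraic data types, written as term rewrite systems (TRSs), the span is
modelled by \emph{parallel-innermost rewriting}~\cite{Vui74,FGR05}: in one step,
all function calls whose arguments have been evaluated are executed together.

Baudon, Fuhs and Gonnord~\cite{BFG22,BFG24} introduced the corresponding runtime
complexity $\pirc_\RR$ of a TRS $\RR$ and showed how to analyse it with tools for
sequential rewriting. They associate with $\RR$ a set of \emph{Parallel
Dependency Tuples} (PDTs). Writing $\pdt_\RR$ for the sequential complexity of
these tuples, their main theorem is
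\[
\pirc_\RR(n)\le \pdt_\RR(n),\qquad
\text{with equality if parallel-innermost rewriting is confluent.}
\]
To our knowledge, this is still the strongest result of its kind.

The confluence hypothesis restricts both kinds of bounds. Without it, a tight
upper bound may already be lost when the tuples are generated, and the theorem
transfers no lower bounds. In the experiments of~\cite{BFG24}, the second
restriction affects 104 of the 294 benchmarks, for which confluence was not
established. The issue also arises when non-determinism is introduced on purpose,
for example to abstract from a test.

In this paper we remove the hypothesis by changing the reduction. We make the
following contributions:
\begin{itemize}
\item For every TRS $\RR$ we construct a relative TRS $\CP(\RR)$, of at most
quadratic size, whose sequential innermost runtime complexity satisfies
$\irc_{\CP(\RR)}(n)=\pirc_\RR(n)$ for all $n$ (Theorem~\ref{thm:main}).
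\item We obtain the same exact reduction for parallel-innermost
\emph{derivational} complexity, where start terms are arbitrary
(Theorem~\ref{thm:dc}). The analysis of this measure is listed as future work
in~\cite{BFG24}.
\item We prove that $\pdt_\RR$ is always at most exponential in $\pirc_\RR$, and
that an exponential gap occurs (Theorem~\ref{thm:gap}).
\item We prove, without complexity-theoretic assumptions, that the cost-free
rules of $\CP(\RR)$ cannot be avoided: some function $\pirc_\RR\in\OO(n^2)$ is
not asymptotically equal to the innermost runtime complexity of any ordinary TRS
(Theorem~\ref{thm:free}).
\end{itemize}

\section{Illustrating example}
\label{sec:example}

The following TRS is a parallel variant of~\cite[Example~11]{NEG13}. At each
level, a search either continues directly or forks into two searches.
\[
\begin{array}{rcl@{\qquad}rcl}
\sy{search}(\Su(x)) &\to& \sy{search}(\sy{step}(x)) &
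\sy{step}(x) &\to& x\\
&&& \sy{step}(x) &\to& \sy{Fork}(\sy{search}(x),\sy{search}(x))
\end{array}
\]
It is not confluent, since $\sy{step}(\Zero)$ has two normal forms. Let
$t_n=\sy{search}(\Su^n(\Zero))$. After two steps, $t_n$ has become either
$t_{n-1}$ or $\sy{search}(\sy{Fork}(t_{n-1},t_{n-1}))$. In the second case the
outer $\sy{search}$ can never be rewritten. Thus $t_n$ takes up to $2^{n+1}-2$
sequential steps, but only $2n$ parallel steps.

The method of~\cite{BFG24} lists the nested calls of a rule side by side:
\[
\begin{array}{rcl}
\sy{search}^\sharp(\Su(x)) &\to&
 \sy{Com}_2(\sy{step}^\sharp(x),\ \sy{search}^\sharp(\sy{step}(x)))\\
\sy{step}^\sharp(x) &\to& \sy{Com}_0\\
\sy{step}^\sharp(x) &\to& \sy{Com}_1(\sy{search}^\sharp(x))
\end{array}
\]
The first tuple contains two copies of the call to $\sy{step}$. One accounts for
its cost, and the other supplies its result. These copies can make different
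choices: the first forks, which is expensive, while the second returns $x$, which
lets the outer search continue. The tuples therefore assign to $t_n$ the cost
$C(n)=2+2\,C(n-1)$ with $C(0)=0$, that is, $2^{n+1}-2$. However powerful a tool
is, it cannot derive a polynomial bound from these tuples or from the sequential
complexity.

Our remedy is to keep a single copy of each call. We leave the right-hand side
intact and mark with $\bullet$ the calls on one path through it:
\[
\begin{array}{rcl@{\qquad}rcl}
\mk{search}(\Su(x)) &\to& \mk{search}(\mk{step}(x)) &
\mk{step}(x) &\to& \sy{Fork}(\mk{search}(x),\sy{search}(x))\\
\mk{step}(x) &\to& x &
\mk{step}(x) &\to& \sy{Fork}(\sy{search}(x),\mk{search}(x))
\end{array}
\]
Only steps with these four rules are counted. Unmarked calls are evaluated at no
cost with the original rules, and marks may be erased at no cost. The cost and
the result of a marked call now come from the same evaluation. The most expensive
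sequential evaluation of $\mk{search}(\Su^n(\Zero))$ costs exactly $2n$.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:exact} proves that the
construction is always exact, and Section~\ref{sec:dc} extends it to derivational
complexity. Section~\ref{sec:gap} determines how much PDTs can lose, and
Section~\ref{sec:free} shows that cost-free rules are necessary. We discuss
related work in Section~\ref{sec:related}.

\medskip
\emph{Limitations.}
Our results say that the reduction loses nothing. They do not say that a given
tool will find the best bound for its output. We have not implemented the
reduction and report no experiments. As in~\cite{BFG24}, terms are first-order
trees, and the number of processors is unbounded.

\section{Term rewriting and parallel-innermost runtime complexity}
\label{sec:prelim}

We use standard notation~\cite{BN98}. Signatures and TRSs are finite, and each
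rule $\ell\to r$ satisfies $\ell\notin\VV$ and $\VV(r)\subseteq\VV(\ell)$. We
impose no other condition on rules. Fix a TRS $\RR$ over $\Sigma$. The root
symbols of its left-hand sides form the set $\Sigma_d$ of \emph{defined symbols};
the others are \emph{constructors}. A \emph{constructor term} consists of
constructors and variables. A term $f(t_1,\dots,t_n)$ is \emph{basic} if
$f\in\Sigma_d$ and all $t_i$ are constructor terms. The size $|t|$ is the number
of positions of $t$. A redex is \emph{innermost} if its arguments are normal
forms. Suprema are taken in $\mathbb N\cup\{\omega\}$, and
$\sup\emptyset=\max\emptyset=0$.

\begin{definition}[Relative Rewriting, Innermost Runtime Complexity]
A \emph{relative TRS} $\QQ_1/\QQ_2$ consists of \emph{counted} rules $\QQ_1$ and
\emph{free} rules $\QQ_2$. Its normal forms, constructors and basic terms are
those of $\QQ_1\cup\QQ_2$. A \emph{derivation} is a finite sequence of innermost
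steps of $\QQ_1\cup\QQ_2$, and its \emph{cost} is the number of steps with
counted rules. Let $\Dh_{\QQ_1/\QQ_2}(t)$ be the supremum of the costs of the
derivations from $t$, and let
\[
\irc_{\QQ_1/\QQ_2}(n)=\sup\{\Dh_{\QQ_1/\QQ_2}(t)\mid t\text{ basic},\ |t|\le n\}.
\]
An ordinary TRS $\QQ$ is identified with $\QQ/\emptyset$.
\end{definition}

This is the measure used in~\cite[Section~5]{BFG24} and analysed by tools such as
\textsc{AProVE}~\cite{AProVE} and \textsc{TcT}~\cite{TcT}.

\begin{definition}[Parallel-Innermost Rewriting and its Complexity \cite{FGR05,BFG24}]
\label{def:pito}
We write $s\pito t$ if one of the following holds:
\begin{enumerate}
\item[(a)] $s=\ell\sigma$ is an innermost redex and $t=r\sigma$, for a rule
$\ell\to r\in\RR$;
\item[(b)] $s=f(s_1,\dots,s_n)$, $t=f(t_1,\dots,t_n)$, some $s_i$ is not a normal
form, and for every $i$ either $s_i\pito t_i$ or $s_i=t_i$ is a normal form.
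\end{enumerate}
The \emph{parallel height} of $t$ is
$\ph(t)=\sup\{k\mid t\pito^k t'\text{ for some }t'\}$, and
\[
\pirc_\RR(n)=\sup\{\ph(t)\mid t\text{ basic},\ |t|\le n\}.
\]
\end{definition}

Every term that is not a normal form has a $\pito$-successor, and every
$\pito$-step can be performed as a sequence of innermost steps.

\begin{definition}[Maximal Chains, PDTs, Chain Trees \cite{BFG24,NEG13}]
\label{def:pdt}
A \emph{maximal (structural dependency) chain} of $t$ is a sequence of positions
$\langle\pi_1,\dots,\pi_k\rangle$, where $\pi_1$ carries a defined symbol with no
defined symbol strictly below it, and $\pi_2,\dots,\pi_k$ are all positions of
defined symbols strictly above $\pi_1$, listed upwards. A term without defined
symbols has only the empty maximal chain.

Let $t^\sharp$ be $t$ with its root $f$ replaced by a fresh symbol $f^\sharp$.
For each $\ell\to r\in\RR$ and each maximal chain
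$\langle\pi_1,\dots,\pi_k\rangle$ of $r$, there is a \emph{PDT}
$\ell^\sharp\to\sy{Com}_k(r|_{\pi_1}^\sharp,\dots,r|_{\pi_k}^\sharp)$.

The nodes of a \emph{chain tree} are labelled with a PDT
$\ell^\sharp\to\sy{Com}_k(v_1^\sharp,\dots,v_k^\sharp)$ and a substitution
$\sigma$ such that $\ell^\sharp\sigma$, the \emph{call} of the node, is an
$\RR$-normal form. The children of this node have pairwise different indices
$j\in\{1,\dots,k\}$, and the call of the child with index $j$ is reachable from
$v_j^\sharp\sigma$ by innermost $\RR$-steps. Let $\Cplx(t^\sharp)$ be the
supremum of the numbers of nodes of the chain trees whose root has the call
$t^\sharp$, and let
$\pdt_\RR(n)=\sup\{\Cplx(t^\sharp)\mid t\text{ basic},\ |t|\le n\}$.
\end{definition}

\begin{theorem}[Complexity Bounds via PDTs {\cite[Section~4]{BFG24}}]
\label{thm:bfg}
For every basic term $t$ we have $\ph(t)\le\Cplx(t^\sharp)$, and so
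$\pirc_\RR(n)\le\pdt_\RR(n)$. If $\pito$ is confluent, both inequalities are
equalities.
\end{theorem}

It is noted in~\cite{BFG24} that unique normal forms suffice in place of
confluence. The TRS of Section~\ref{sec:example} has neither property.

\section{Finding exact bounds for parallel complexity}
\label{sec:exact}

We now define the construction of Section~\ref{sec:example} in general.

\begin{definition}[Marked Terms, $\Mark$]
For each $f\in\Sigma_d$, let $f^\bullet$ be a fresh \emph{marked} symbol of the
same arity. Put $\hat f=f^\bullet$ for $f\in\Sigma_d$ and $\hat f=f$ for
constructors. The term $t^\bullet$ is $t$ with its root marked, and $\flat(u)$ is
$u$ with all marks erased. For $t\in\TT(\Sigma,\VV)$, the set $\Mark(t)$ contains
one term for each maximal chain of $t$, obtained by marking exactly the positions
of this chain. A term is \emph{thin} if no two of its marked positions are
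parallel.
\end{definition}

All terms in $\Mark(t)$ are thin. We have $\Mark(x)=\{x\}$ for variables, and
for $t=f(t_1,\dots,t_n)$:
\begin{enumerate}
\item[(M1)] if no $t_j$ contains a defined symbol, then
$\Mark(t)=\{\hat f(t_1,\dots,t_n)\}$;
\item[(M2)] otherwise, $\Mark(t)$ consists of the terms
$\hat f(t_1,\dots,t_{j-1},u,t_{j+1},\dots,t_n)$ such that $t_j$ contains a
defined symbol and $u\in\Mark(t_j)$.
\end{enumerate}

\begin{definition}[Critical Path System, $\CP$]
The \emph{critical path system} of $\RR$ is the relative TRS
$\CP(\RR)=\RR^\bullet/(\RR\cup\UU)$, where
\begin{align*}
\RR^\bullet&=\{\ell^\bullet\to r'\mid \ell\to r\in\RR,\ r'\in\Mark(r)\},\\
\UU&=\{f^\bullet(x_1,\dots,x_n)\to f(x_1,\dots,x_n)\mid f\in\Sigma_d\}.
\end{align*}
\end{definition}

A rule $\ell\to r$ yields at most $|r|$ counted rules, each of the same size as
$\ell\to r$. So $\CP(\RR)$ has at most quadratic size.

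\begin{example}
The rule
$\sy{size}(\sy{Tree}(v,l,r))\to\Su(\sy{plus}(\sy{size}(l),\sy{size}(r)))$ from
the running example of~\cite{BFG24} yields two counted rules:
\begin{align*}
\mk{size}(\sy{Tree}(v,l,r))&\to\Su(\mk{plus}(\mk{size}(l),\sy{size}(r))),\\
\mk{size}(\sy{Tree}(v,l,r))&\to\Su(\mk{plus}(\sy{size}(l),\mk{size}(r))).
\end{align*}
The rules $\UU$ are needed for calls that get stuck. For
$\{\sy a\to\sy g(\sy h(\Zero)),\ \sy h(\Su(x))\to x,\ \sy g(\sy h(x))\to x\}$ we
have $\ph(\sy a)=2$. After the step $\mk a\to\mk g(\mk h(\Zero))$, the rule
$\mk g(\sy h(x))\to x$ matches only once the mark on $\sy h$ has been erased.
\end{example}

Because of $\UU$, every subterm with a marked root is a redex. This gives a fact
that we use throughout:
\begin{enumerate}
\item[(N)] A term is a normal form of $\CP(\RR)$ iff it is unmarked and a normal
form of $\RR$.
\end{enumerate}
In particular, the arguments of an innermost redex are unmarked, so a step never
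copies a mark. The derivations of $\CP(\RR)$ from an unmarked term are exactly
its innermost $\RR$-derivations, and they have cost $0$.

We can now state our main result.

\begin{theorem}[Exact Parallel Complexity via Critical Path Systems]
\label{thm:main}
Let $\RR$ be any TRS.
\begin{enumerate}
\item[(a)] For every $t\in\TT(\Sigma,\VV)$, we have
$\ph(t)=\max\{\Dh_{\CP(\RR)}(u)\mid u\in\Mark(t)\}$.
\item[(b)] For every $n\in\mathbb N$, we have $\pirc_\RR(n)=\irc_{\CP(\RR)}(n)$.
\end{enumerate}
\end{theorem}

The proof uses three lemmas. The first describes how a parallel sequence acts on
the arguments of a term.

\begin{lemma}[Parallel Evaluation of Arguments]
\label{lem:args}
Let $t=f(t_1,\dots,t_n)\in\TT(\Sigma,\VV)$.
\begin{enumerate}
\item[(a)] If $t_i\pito^{k_i}s_i$ with $s_i$ in normal form for all $i$, then
$t\pito^{k}f(s_1,\dots,s_n)$ for $k=\max_i k_i$.
\item[(b)] $\ph(t)\ge\ph(t_i)$ for all $i$.
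\item[(c)] Every sequence $t\pito^k t'$ splits as
$t\pito^{k_0}f(s_1,\dots,s_n)\pito^{k-k_0}t'$, where $t_i\pito^{k_i}s_i$ for all
$i$, $k_0=\max_i k_i$, and either $k=k_0$ or $f(s_1,\dots,s_n)$ is an innermost
redex.
\end{enumerate}
\end{lemma}

\begin{proof}
As long as some argument is not a normal form, the steps of the whole term are
those of Definition~\ref{def:pito}(b). Each of them consists of one freely chosen
step in every argument that is not yet a normal form. This gives (a). It also
gives (b), since a sequence from $t_i$ can be accompanied by arbitrary steps in
the other arguments. For (c), cut the sequence just before its first root step,
or at its end if there is none. If $k_0>0$, an argument that is rewritten in step
$k_0$ was rewritten in all earlier steps as well. Hence $k_0=\max_i k_i$.
\end{proof}

The next two lemmas translate between the two systems. Each keeps track of the
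normal form that is reached as well as the number of steps. This joint statement
makes the inductions work without confluence.

\begin{lemma}[From Marked Derivations to Parallel Sequences]
\label{lem:sound}
Let $u$ be thin, and let $D$ be a derivation of $\CP(\RR)$ from $u$ to $u'$ of
cost $k$. Then:
\begin{enumerate}
\item[(a)] $\ph(\flat(u))\ge k$;
\item[(b)] if $u'$ is a normal form, then $\flat(u)\pito^{k'}u'$ for some
$k'\ge k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use lexicographic induction on the length of $D$ and on $|u|$. If $u$ is a
variable, then $D$ is empty and both claims hold. So let $u=g(u_1,\dots,u_n)$,
and let $f$ be $g$ without its mark, if it has one.

Let $D_0$ be the longest prefix of $D$ without root steps. Say that it has cost
$k_0$ and ends in $g(w_1,\dots,w_n)$. It decomposes into derivations $D_i$ from
$u_i$ to $w_i$. Each $u_i$ is thin and smaller than $u$, and $D_i$ is no longer
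than $D$, so the induction hypothesis applies to $D_i$. Since $u$ is thin, at
most one $u_i$ contains a mark. Hence at most one $D_i$ has positive cost, and
$k_0$ is the maximum of the costs of the $D_i$. Part (a) of the hypothesis and
Lemma~\ref{lem:args}(b) give $\ph(\flat(u))\ge k_0$. If all $w_i$ are normal
forms, then part (b) of the hypothesis and Lemma~\ref{lem:args}(a) give
\begin{equation}
\label{eq:args}
\flat(u)\pito^{k_0'}f(w_1,\dots,w_n)\qquad\text{for some }k_0'\ge k_0.
\end{equation}

\emph{Case 1: $D=D_0$.} Claim (a) has been shown. If $u'$ is a normal form, then
so are the $w_i$, and $g=f$ by (N). Thus \eqref{eq:args} is claim (b).

\emph{Case 2: $D_0$ is followed by a root step $g(w_1,\dots,w_n)\to w$.} This
step is innermost. So all $w_i$ are unmarked normal forms, and \eqref{eq:args}
holds. The term $w$ is an instance of a thin right-hand side by unmarked terms,
so it is thin. If the rule used is in $\RR^\bullet\cup\RR$, the step costs at
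most $1$ and $f(w_1,\dots,w_n)\pito\flat(w)$. If it is in $\UU$, the step costs
$0$ and $f(w_1,\dots,w_n)=\flat(w)$. In both cases, $\flat(u)$ reaches $\flat(w)$
in a number of parallel steps that is at least the cost of $D$ up to $w$. The
rest of $D$ is shorter than $D$. Applying the induction hypothesis to it proves
(a) and (b).
\end{proof}

\begin{lemma}[From Parallel Sequences to Marked Derivations]
\label{lem:complete}
Let $r\in\TT(\Sigma,\VV)$, let $\sigma$ map the variables of $r$ to normal forms
in $\TT(\Sigma,\VV)$, and let $r\sigma\pito^k t'$. Then there are $r'\in\Mark(r)$
and a derivation of $\CP(\RR)$ from $r'\sigma$ of cost $k$. If $t'$ is a normal
form, this derivation can be chosen to end in $t'$.
\end{lemma}

\begin{proof}
We use lexicographic induction on $k$ and $|r|$. If $r$ is a variable, then $k=0$
and the empty derivation works. Let $r=f(r_1,\dots,r_n)$. Split the sequence by
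Lemma~\ref{lem:args}(c), with $r_i\sigma\pito^{k_i}s_i$ and $k_0=\max_i k_i$.
If $r_i$ contains no defined symbol, then $r_i\sigma$ is a normal form and
$k_i=0$.

We first find $r'\in\Mark(r)$ and a derivation $D_0$ from $r'\sigma$ of cost
$k_0$ that ends in $\hat f(s_1,\dots,s_n)$ whenever all $s_i$ are normal forms.
If no $r_i$ contains a defined symbol, take the term $r'$ from (M1) and the empty
derivation. Otherwise there is an index $j$ such that $k_j=k_0$ and $r_j$
contains a defined symbol. Since $k_j\le k$ and $|r_j|<|r|$, the induction
hypothesis gives $r_j'\in\Mark(r_j)$ and a derivation from $r_j'\sigma$ of cost
$k_0$, ending in $s_j$ if $s_j$ is a normal form. Let
$r'=\hat f(r_1,\dots,r_j',\dots,r_n)$, which lies in $\Mark(r)$ by (M2). Then
$D_0$ performs this derivation in argument $j$, and it rewrites $r_i\sigma$ to
$s_i$ with free $\RR$-steps in every other argument.

\emph{Case 1: $k=k_0$.} Here $t'=f(s_1,\dots,s_n)$. If $t'$ is not a normal form,
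$D_0$ suffices. If it is, then $D_0$ ends in $\hat f(s_1,\dots,s_n)$, and at most
one $\UU$-step leads on to $t'$.

\emph{Case 2: $k>k_0$.} All $s_i$ are normal forms, and
\[
f(s_1,\dots,s_n)=\ell\theta\pito q\theta\pito^{k-k_0-1}t'
\]
for a rule $\ell\to q\in\RR$. The substitution $\theta$ maps the variables of $q$
to subterms of the $s_i$, hence to normal forms. The induction hypothesis gives
$q'\in\Mark(q)$ and a derivation $D_1$ from $q'\theta$ of cost $k-k_0-1$, ending
in $t'$ if $t'$ is a normal form. Now $D_0$ ends in $\ell^\bullet\theta$, which
is an innermost redex for the counted rule $\ell^\bullet\to q'$. So $D_0$, this
step and $D_1$ together form the required derivation of cost $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Every $u\in\Mark(t)$ is thin and satisfies $\flat(u)=t$. So
Lemma~\ref{lem:sound}(a) gives $\Dh_{\CP(\RR)}(u)\le\ph(t)$. Conversely, if
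$t\pito^k t'$, then Lemma~\ref{lem:complete} with the identity substitution gives
some $u\in\Mark(t)$ with $\Dh_{\CP(\RR)}(u)\ge k$. Since $\Mark(t)$ is finite,
this also covers the case $\ph(t)=\omega$.

(b) The systems $\RR$ and $\CP(\RR)$ have the same constructors. Hence the basic
terms of $\CP(\RR)$ are the terms $t$ and $t^\bullet$ with $t$ basic for $\RR$.
We have $\Dh_{\CP(\RR)}(t)=0$, $|t^\bullet|=|t|$ and $\Mark(t)=\{t^\bullet\}$.
The claim follows from (a).
\end{proof}

Thus every sound technique for upper bounds, and every sound technique for lower
bounds (see, e.g.,~\cite{FGHAS17}), on the innermost runtime complexity of
relative TRSs applies to $\pirc_\RR$ with no side condition on $\RR$.

\begin{remark}
Free rules can perform arbitrary computations. One could therefore also obtain
exactness from an interpreter that simulates $\RR$ for free and then pays for the
simulated rounds, but such an encoding would hide the structure of $\RR$ from an
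analysis tool. The system $\CP(\RR)$ has no new constructors and no auxiliary
functions, and each counted rule is a rule of $\RR$ with some marks added.
\end{remark}

To illustrate that standard techniques can use this structure, we adapt the idea
of usable replacement maps~\cite{HM14}. Call argument $i$ of a symbol $g$
\emph{active} if some right-hand side of $\RR^\bullet$ has a subterm
$g(u_1,\dots,u_n)$ such that $u_i$ contains a mark.

\begin{corollary}[Upper Bounds by Interpretations]
\label{cor:pol}
Let $\Pol$ interpret each marked or unmarked symbol by a weakly monotone function
on $\mathbb N$ that is strictly monotone in its active arguments. Suppose that,
for all values of the variables, $\Pol(\ell)>\Pol(r)$ holds for the rules of
$\RR^\bullet$ and $\Pol(\ell)\ge\Pol(r)$ holds for those of $\RR\cup\UU$. Then
$\ph(t)\le\Pol(t^\bullet)$ for every basic term $t$, with all variables set
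to~$0$.
\end{corollary}

\begin{proof}
In every term reachable from $t^\bullet$, the path from the root to any mark
passes only through active arguments. Indeed, an innermost redex has no mark
strictly below it, so a step leaves the paths to the marks outside the redex
unchanged. New marks arise only from a counted step. Such a step takes place at a
marked position and extends the path to it by active arguments. Hence counted
steps decrease the interpretation strictly, and free steps do not increase it.
Now apply Theorem~\ref{thm:main}(a).
\end{proof}

\begin{example}[Section~\ref{sec:example} continued]
\label{ex:tight}
The active arguments are those of $\mk{search}$ and $\sy{Fork}$.
Corollary~\ref{cor:pol} applies to the linear interpretation
\begin{gather*}
\Pol(\Zero)=\Pol(\sy{search}(x))=0,\qquad \Pol(\Su(x))=x+2,\qquad
\Pol(\sy{Fork}(x,y))=x+y,\\
\Pol(\mk{search}(x))=\Pol(\sy{step}(x))=x,\qquad \Pol(\mk{step}(x))=x+1.
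\end{gather*}
A basic term of size at most $n$ contains at most $n-2$ occurrences of $\Su$, so
$\pirc_\RR(n)\le 2n-3$ for $n\ge2$. Conversely, $\mk{step}(\Su^{n-2}(\Zero))$ has
a derivation of cost $1+2(n-2)$: fork once, and then use
$\mk{search}(\Su(x))\to\mk{search}(\mk{step}(x))$ and $\mk{step}(x)\to x$
alternately. Hence $\pirc_\RR(n)=2n-3$ for $n\ge 2$, whereas both $\irc_\RR$ and
$\pdt_\RR$ grow exponentially.
\end{example}

\section{From runtime complexity to derivational complexity}
\label{sec:dc}

Theorem~\ref{thm:main}(a) holds for arbitrary start terms. This lets us treat the
\emph{parallel-innermost derivational complexity}
\[
\pidc_\RR(n)=\sup\{\ph(t)\mid t\in\TT(\Sigma,\VV),\ |t|\le n\}.
\]
For sequential rewriting, Fuhs~\cite{Fuh19} reduces derivational to runtime
complexity by encoding the start term with constructors and decoding it with free
rules. We use his idea and let the decoder choose the marked path.

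\begin{definition}[Decoding Rules, $\EE$]
For $f\in\Sigma_d$, let $\bar f$ be a fresh \emph{barred} constructor of the same
arity. For constructors, let $\bar f=f$. Let $\bar t$ be obtained from $t$ by
replacing each $f$ by $\bar f$. We add fresh \emph{auxiliary} symbols
$\sy{dec}_0$, $\sy{dec}_1$ and $\sy{run}_f$ for $f\in\Sigma$. For $f$ of arity
$n\ge1$, let $W_f$ consist of the $n$ terms obtained from
$\hat f(\sy{dec}_0(x_1),\dots,\sy{dec}_0(x_n))$ by changing one $\sy{dec}_0$ to
$\sy{dec}_1$. For constants, let $W_f=\{\hat f\}$. The TRS $\EE$ has the
following rules, for all $f\in\Sigma$ and $w\in W_f$:
\[
\begin{array}{rcl@{\qquad}rcl}
\sy{run}_f(x_1,\dots,x_n)&\to& w\\
\sy{dec}_1(\bar f(x_1,\dots,x_n))&\to& w & \sy{dec}_1(x)&\to&x\\
\sy{dec}_0(\bar f(x_1,\dots,x_n))&\to& f(\sy{dec}_0(x_1),\dots,\sy{dec}_0(x_n))
 & \sy{dec}_0(x)&\to&x
\end{array}
\]
\end{definition}

\begin{theorem}[Exact Parallel Derivational Complexity]
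\label{thm:dc}
For every TRS $\RR$ and every $n\in\mathbb N$, we have
$\pidc_\RR(n)=\irc_{\RR^\bullet/(\RR\cup\UU\cup\EE)}(n)$.
\end{theorem}

\begin{proof}
We first show ``$\le$''. By induction on $s\in\TT(\Sigma,\VV)$, using (M1) and
(M2), innermost $\EE$-steps lead from $\sy{dec}_0(\bar s)$ to $s$ and from
$\sy{dec}_1(\bar s)$ to every element of $\Mark(s)$. So for $t=f(t_1,\dots,t_m)$,
the basic term $\sy{run}_f(\bar t_1,\dots,\bar t_m)$, which has size $|t|$,
reaches every $u\in\Mark(t)$ for free. Derivations of $\CP(\RR)$ from $u$ contain
no auxiliary symbols, so they remain innermost in the extended system. Now apply
Theorem~\ref{thm:main}(a).

For ``$\ge$'', consider a derivation of cost $k$ from a basic term $s$ with
$|s|\le n$. We claim that throughout the derivation, every subterm with an
auxiliary root has constructor terms as arguments. Such a subterm is then an
innermost $\EE$-redex. The claim holds for $s$ and is preserved by $\EE$-steps.
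The redex of any other step has normal forms as arguments, so neither it nor its
contractum contains an auxiliary symbol. Nor does it lie below an auxiliary
symbol. This proves the claim. It also shows that a non-$\EE$-step followed by an
$\EE$-step takes place at a parallel position, so the two can be swapped.

As $\EE$ terminates, we may append $\EE$-steps until no auxiliary symbol is left,
and then move all $\EE$-steps to the front. We obtain $s\to_\EE^*u$, followed by
a derivation of cost $k$ with the rules of $\CP(\RR)$, where $u$ contains no
auxiliary symbol. The term $u$ has three further properties.
\begin{itemize}
\item $|u|\le|s|$, since $\EE$-steps preserve the number of positions not
labelled $\sy{dec}_0$ or $\sy{dec}_1$.
\item $u$ is thin. Indeed, during decoding there is at most one occurrence of
$\sy{dec}_1$ or $\sy{run}_f$, it lies below all marks, and only it can create a
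mark.
\item Every subterm of $u$ with a barred root is a constructor term.
\end{itemize}
Throughout the derivation from $u$, replace the maximal subterms with a barred
root by fresh variables, using the same variable exactly for equal subterms.
These subterms are normal forms, and barred symbols do not occur in $\CP(\RR)$.
So the replacement preserves steps and normal forms. The result is a derivation
of $\CP(\RR)$ of cost $k$ from a thin term $u_0$ with
$\flat(u_0)\in\TT(\Sigma,\VV)$ and $|u_0|\le n$. By Lemma~\ref{lem:sound}(a),
$k\le\ph(\flat(u_0))\le\pidc_\RR(n)$.
\end{proof}

\section{Precision of parallel dependency tuples}
\label{sec:gap}

The PDT for a maximal chain lists the marked subterms of the corresponding rule
of $\RR^\bullet$. It forgets that the cost and the result of a call belong to the
same evaluation. We now bound the effect of this loss, which gives a converse to
Theorem~\ref{thm:bfg} for arbitrary TRSs.

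\begin{theorem}[Lower Bounds from PDTs without Confluence]
\label{thm:gap}
Let $c\ge1$ bound the lengths of the maximal chains of all right-hand sides of
$\RR$. For every basic term $t$,
\[
\ph(t)\ \le\ \Cplx(t^\sharp)\ \le\ \sum_{0\le j<\ph(t)}c^{\,j}.
\]
Hence $\pdt_\RR=\pirc_\RR$ if $c=1$, and
$\pirc_\RR(n)\le\pdt_\RR(n)\le c^{\,\pirc_\RR(n)}$ if $c\ge2$. Moreover, there is
a TRS with $c=2$ such that $\pirc_\RR(n)\in\Theta(n)$ and
$\pdt_\RR(n)\in2^{\Theta(n)}$.
\end{theorem}

\begin{proof}
The first inequality is Theorem~\ref{thm:bfg}. For the second, we may assume that
$\ph(t)$ is finite. Consider a node of a chain tree for $t^\sharp$. Let its PDT
come from the rule $\ell\to r$, and let its call be $\ell^\sharp\sigma$. Then
$\ell\sigma$ is an innermost redex, so $\ph(\ell\sigma)\ge1+\ph(r\sigma)\ge1$.

Let a child of this node have the call $f^\sharp(v_1,\dots,v_m)$. Then $r\sigma$
has a subterm $f(s_1,\dots,s_m)$ such that each $s_i$ rewrites to the normal form
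$v_i$ by innermost $\RR$-steps. Lemma~\ref{lem:sound}(b), applied to unmarked
terms, gives $s_i\pito^*v_i$. By Lemma~\ref{lem:args}(a) and (b),
\[
\ph(\ell\sigma)>\ph(r\sigma)\ge\ph(f(s_1,\dots,s_m))\ge\ph(f(v_1,\dots,v_m)).
\]
So the parallel height of the unsharped call is positive at every node and
decreases strictly along every edge. The tree therefore has at most $\ph(t)$
levels. Each node has at most $c$ children, which proves the bound. The last
claim is witnessed by the TRS of Section~\ref{sec:example}, by
Example~\ref{ex:tight} and the bound just proved.
\end{proof}

\section{Necessity of free rules}
\label{sec:free}

The free rules of $\CP(\RR)$ may perform exponentially many steps. One might hope
for an exact reduction without free rules, or at least with few free steps. We
show that neither exists, even if constant factors are ignored.

\begin{theorem}[Exact Reductions Need Free Rules]
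\label{thm:free}
There is a TRS $\RR$ with $\pirc_\RR(n)\in\OO(n^2)$ such that every relative TRS
$\QQ_1/\QQ_2$ with $\irc_{\QQ_1/\QQ_2}\in\Theta(\pirc_\RR)$ satisfies
$\irc_{\QQ_1\cup\QQ_2}(n)\notin\OO(2^{n^{1/5}})$. In particular, no ordinary TRS
$\QQ$ satisfies $\irc_\QQ\in\Theta(\pirc_\RR)$.
\end{theorem}

The proof relies on the classical observation that non-determinism combined with
parallelism can simulate exponentially long computations~\cite{Sav78,FW78}. We
use it to encode a hard set in the growth of $\pirc_\RR$.

\subsection{A hard tiling problem}

We use the unary form of the non-deterministic time hierarchy theorem.

\begin{theorem}[\v Z\'ak \cite{Zak83}]
Let $T_1,T_2$ be non-decreasing time-constructible functions with
$T_1(i+1)\in o(T_2(i))$. Then some language over a one-letter alphabet lies in
$\mathrm{NTIME}(T_2)\setminus\mathrm{NTIME}(T_1)$.
\end{theorem}

Put $n_i=2^{2^i}$, so that $n_{i+1}=n_i^2$. Let
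$T_1(i)=2^{\lceil n_i^{1/4}\rceil}$ and $T_2(i)=2^{n_i/2}$. For $i\ge1$ we have
$T_1(i+1)=2^{\sqrt{n_i}}$, so there is a set $B\subseteq\mathbb N$ with
\begin{equation}
\label{eq:B}
\{1^i\mid i\in B\}\in\mathrm{NTIME}(T_2)\setminus\mathrm{NTIME}(T_1).
\end{equation}
There is a non-deterministic one-tape machine $M$ that accepts
$\{1^N\mid N=2^{n_i},\ i\in B\}$ in time $\OO(N\log N)$. By repeated halving, it
checks that $N$ has the form $2^{n_i}$ and computes $i$. It then simulates the
machine from \eqref{eq:B} on one tape, in time $\OO(T_2(i)^2)=\OO(N)$. We may
assume that $M$ has a one-way infinite tape, starts in state $q_0$ on the
leftmost cell, and moves its head in every step. It accepts by halting in state
$q_f$ on the leftmost cell with only blanks $\sqcup$ on the tape.

We encode $M$ by square tiles in the usual way~\cite{vEB97}. The colours are the
tape symbols $a$, the pairs $(q,a)$ of a state and a symbol, signals
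$\overrightarrow q$ and $\overleftarrow q$ for each state, and a neutral colour
$w$. The tiles, written as (bottom, top, left, right), are:
\begin{itemize}
\item $(a,a,w,w)$ for all $a$, and $((q_f,\sqcup),(q_f,\sqcup),w,w)$;
\item $((q,a),b,w,\overrightarrow{p})$ or $((q,a),b,\overleftarrow{p},w)$, for
each transition from $(q,a)$ that writes $b$, enters state $p$, and moves right
or left, respectively;
\item $(a,(q,a),\overrightarrow q,w)$ and $(a,(q,a),w,\overleftarrow q)$ for all
$q$ and $a$.
\end{itemize}
Adjacent tiles must agree on their common edge. Consider the rows of tiles that
have colour $w$ at both ends and a given configuration at the bottom. Their tops
are exactly the successor configurations that fit into the row, except that the
accepting configuration is repeated.

Let $A$ be the set of all $n$ such that, for $N=2^n$, the $N^2\times N^2$ square
has a tiling with left and right borders $w^{N^2}$ and with
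\[
\text{bottom border }(q_0,1)\,1^{N-1}\,\sqcup^{N^2-N},\qquad
\text{top border }(q_f,\sqcup)\,\sqcup^{N^2-1}.
\]
If $n\in A$, then $M$ accepts $1^N$. If $M$ accepts $1^N$ in fewer than $N^2$
steps, then $n\in A$. Consequently,
\begin{equation}
\label{eq:A}
A\subseteq\{n_i\mid i\in B\},\qquad\text{and}\qquad
n_i\in A\ \text{ for all sufficiently large } i\in B.
\end{equation}

\subsection{Tiling in linear parallel time}

The constructors of our TRS are $\Zero$, $\Su$, a binary symbol $\sy P$, a
four-place symbol $\sy{Sq}$, and the colours as constants. A word of $2^d$
colours is represented by the complete binary $\sy P$-tree of depth $d$ with this
word at its leaves. A tiled square is represented by $\sy{Sq}$ applied to its
bottom, top, left and right borders, read from left to right or upwards. We use
the abbreviations
\begin{align*}
K&=\sy{key}(\Zero),\qquad G[u]=\sy{glue}(u,u,u,u),\\
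\mathit{Row}[x,a,b,c]&=\sy{pad}(x,\sy{pad}(x,a,b),\sy{pad}(x,c,c)),\\
\mathit{Goal}[x]&=\sy{Sq}\bigl(\mathit{Row}[x,(q_0,1),1,\sqcup],\
 \mathit{Row}[x,(q_f,\sqcup),\sqcup,\sqcup],\\
&\qquad\quad\ \mathit{Row}[x,w,w,w],\ \mathit{Row}[x,w,w,w]\bigr).
\end{align*}
Let $\RR$ consist of one rule $\sy{gen}(\Zero)\to\sy{Sq}(b,t,l,r)$ for each tile
$(b,t,l,r)$, the rule
\begin{multline*}
\sy{glue}\bigl(\sy{Sq}(b_1,y_1,l_1,z_1),\ \sy{Sq}(b_2,y_2,z_1,r_1),\
\sy{Sq}(y_1,t_1,l_2,z_2),\ \sy{Sq}(y_2,t_2,z_2,r_2)\bigr)\\
\to\sy{Sq}\bigl(\sy P(b_1,b_2),\sy P(t_1,t_2),\sy P(l_1,l_2),\sy P(r_1,r_2)\bigr),
\end{multline*}
and the rules
\[
\begin{array}{rcl@{\quad}rcl}
\sy{gen}(\Su(x))&\to&G[G[\sy{gen}(x)]] & \sy{key}(\Su(x))&\to&\Zero\\
\sy{pad}(\Su(x),y,z)&\to&\sy{pad}(x,\sy P(y,z),\sy P(z,z)) &
 \sy{pad}(\Zero,y,z)&\to&y\\
\sy{main}(x)&\to&\sy{test}(K,\sy{gen}(x),\mathit{Goal}[x],x) &
 \sy{test}(K,y,y,x)&\to&\sy{loop}(K,x,x)\\
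\sy{loop}(K,\Su(x),y)&\to&\sy{loop}(K,x,y) &
 \sy{loop}(K,\Zero,\Su(y))&\to&\sy{loop}(K,y,y).
\end{array}
\]
The term $K$ is a normal form but not a constructor term. It prevents basic start
terms from calling $\sy{test}$ or $\sy{loop}$ directly.

\begin{lemma}[Parallel Complexity of the Tiling System]
\label{lem:tiling}
For all $m\in\mathbb N$,
\[
\max\{n^2/2\mid n\in A,\ n+2\le m\}\ \le\ \pirc_\RR(m)\ \le\
3m+\max\{(n+1)^2\mid n\in A,\ n+2\le m\}.
\]
\end{lemma}

\begin{proof}
Write a constructor term as $s=\Su^n(u)$, where the root of $u$ is not $\Su$.

A call of $\sy{glue}$ on normal forms takes at most one step. On four
representations of squares of equal size, it takes this step iff they fit
together as the bottom-left, bottom-right, top-left and top-right quarters of a
square, and it then returns that square. By induction on $n$ and
Lemma~\ref{lem:args}, we get $\ph(\sy{gen}(s))\le3n+1$. The same induction shows
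that $\sy{gen}(s)$ has no normal form with root $\sy{Sq}$ if $u\ne\Zero$. If
$u=\Zero$, its normal forms with root $\sy{Sq}$ are exactly the representations
of the tilings of the $4^n\times4^n$ square. Here we use that the sixteen copies
of $\sy{gen}(x)$ in $G[G[\sy{gen}(x)]]$ are evaluated independently.

For normal forms $y,z$, the term $\sy{pad}(s,y,z)$ takes at most $n+1$ steps. If
$u=\Zero$ and $y,z$ represent words $\alpha,\beta$ of equal length, then by
induction on $n$ its result represents $\alpha\beta^{2^n-1}$. Thus
$\ph(\mathit{Goal}[s])\le2n+2$. For $u=\Zero$, the unique normal form of
$\mathit{Goal}[s]$ consists of the four borders in the definition of $A$.

It follows that, starting from $\sy{main}(s)$, all arguments of $\sy{test}$ are
in normal form after at most $3n+3$ steps. The third argument has root $\sy{Sq}$.
So some evaluation makes the $\sy{test}$ rule applicable iff $u=\Zero$ and
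$n\in A$. That rule and the rules for $\sy{loop}$ then contribute exactly
$1+n(n+3)/2$ further steps. This number lies between $n^2/2$ and $(n+1)^2$. As
$|\sy{main}(\Su^n(\Zero))|=n+2$, the lower bound follows, and so does the upper
bound for start terms with root $\sy{main}$.

Basic terms of size at most $m$ with root $\sy{gen}$, $\sy{pad}$, $\sy{glue}$ or
$\sy{key}$ take at most $3m$ steps. Those with root $\sy{test}$ or $\sy{loop}$
are normal forms, since their first argument is not $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Lemma~\ref{lem:tiling} gives $\pirc_\RR(m)\in\OO(m^2)$. Put $m_i=n_i+2$. By
\eqref{eq:A}, we have $\pirc_\RR(m_i)\ge n_i^2/2$ for all large $i\in B$. For
$i\notin B$ with $i\ge1$, every $n\in A$ with $n\le n_i$ satisfies
$n\le n_{i-1}=\sqrt{n_i}$. So along these $i$ we have
$\pirc_\RR(m_i)\in\OO(n_i)$.

Suppose that $\irc_{\QQ_1/\QQ_2}\in\Theta(\pirc_\RR)$ and
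$\irc_{\QQ_1\cup\QQ_2}(m)\in\OO(2^{m^{1/5}})$. The first assumption implies that,
for all sufficiently large $i$,
\[
i\in B\quad\Longleftrightarrow\quad\irc_{\QQ_1/\QQ_2}(m_i)\ge n_i^{3/2}.
\]
A non-deterministic machine can test the right-hand side. On input $1^i$, it
guesses a basic term of size at most $m_i$ and then guesses innermost steps one
at a time. It accepts once the cost reaches $n_i^{3/2}$, and it rejects if a
normal form is reached before that. Every run simulates at most
$W=\irc_{\QQ_1\cup\QQ_2}(m_i)$ steps.

The machine stores terms as directed acyclic graphs in which only normal forms
are shared, as in~\cite{AM10}. A redex is then reached by a unique path from the
root. A step replaces it by a fresh copy of the right-hand side, whose variables
point to existing normal forms. This preserves the invariant and adds a bounded
number of nodes. Equality of subterms, matching and being a normal form can all
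be decided in time polynomial in the size of the graph. The running time is
therefore polynomial in $m_i+W$, and so it is
$2^{\OO(n_i^{1/5})}\subseteq\OO(T_1(i))$. After correcting finitely many inputs,
we obtain $\{1^i\mid i\in B\}\in\mathrm{NTIME}(T_1)$. This contradicts
\eqref{eq:B}.

Finally, an ordinary TRS $\QQ$ with $\irc_\QQ\in\Theta(\pirc_\RR)$ would have
$\irc_\QQ(m)\in\OO(m^2)$. The case $\QQ_2=\emptyset$ rules this out.
\end{proof}

\section{Related work, conclusion, and future work}
\label{sec:related}

\emph{Related work.}
The closest work is that of Baudon, Fuhs and Gonnord~\cite{BFG22,BFG24}. The
measure $\pirc_\RR$, maximal structural dependency chains, the representation of
a maximum by a non-deterministic choice of chain, and the use of relative TRSs as
a target are all theirs. Their tuples build on those of Noschinski, Emmes and
Giesl~\cite{NEG13}, who already observed that sequential Dependency Tuples can
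overestimate the complexity of non-confluent systems. The confluence criteria
of~\cite{BFG24} and the results of van Oostrom~\cite{vO23} help to establish the
hypothesis of Theorem~\ref{thm:bfg}. Theorem~\ref{thm:main} does not need it.

Annotating calls in place, instead of extracting them into tuples, is the idea
behind the annotated dependency pairs of Kassing, Dollase and Giesl~\cite{KDG24}.
They use it to obtain a complete criterion for almost-sure innermost termination,
and Kassing, Spitzer and Giesl~\cite{KSG25} apply it to expected runtime. These
works concern sequential evaluation and use a dedicated rewrite relation. Our
marks follow a single path and are handled by ordinary relative rewriting.

Charging one branch of a parallel composition while treating the other as
cost-free also appears in the type system of Hoffmann and Shao~\cite{HS15}. The
recent separation logic of Moine, Westrick and Tassarotti~\cite{MWT26} bounds the
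heaviest path of a fork-join computation by duplicating span credits at forks.
Both are proof systems for upper bounds, rather than reductions between
complexity problems.

\medskip
\emph{Conclusion and future work.}
For every TRS, parallel-innermost runtime complexity and derivational complexity
each coincide with the sequential innermost runtime complexity of a relative TRS
obtained by a simple syntactic transformation. This removes the confluence
hypothesis from the reduction of parallel to sequential complexity, and it can
improve the resulting upper bound from exponential to linear. Free rules are
necessary for any such exact reduction.

An experimental evaluation is the natural next step. A tool that applies
Dependency Tuples to $\CP(\RR)$ may reintroduce the loss studied in
Section~\ref{sec:gap}, so techniques that work directly on the marked rules, such
as Corollary~\ref{cor:pol}, deserve attention. Our proof of
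Theorem~\ref{thm:free} uses a non-confluent system with non-left-linear rules. We
leave open whether free rules are also necessary for confluent systems.

\begin{thebibliography}{99}

\bibitem{AM10}
Avanzini M, Moser G. Complexity analysis by graph rewriting. In: FLOPS 2010,
LNCS 6009. Springer, 2010.

\bibitem{TcT}
Avanzini M, Moser G, Schaper M. TcT: Tyrolean Complexity Tool. In: TACAS 2016,
LNCS 9636. Springer, 2016, pp.~407--423.

\bibitem{BN98}
Baader F, Nipkow T. \emph{Term Rewriting and All That}. Cambridge University
Press, 1998.

\bibitem{BFG22}
Baudon T, Fuhs C, Gonnord L. Analysing parallel complexity of term rewriting.
In: LOPSTR 2022, LNCS 13474. Springer, 2022, pp.~3--23.

\bibitem{BFG24}
Baudon T, Fuhs C, Gonnord L. On complexity bounds and confluence of parallel
term rewriting. \emph{Fundam. Inform.}, 2024. 192(2):121--166. arXiv:2305.18250.

\bibitem{BG95}
Blelloch GE, Greiner J. Parallelism in sequential functional languages. In:
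FPCA 1995. ACM, 1995, pp.~226--237.

\bibitem{vEB97}
van Emde Boas P. The convenience of tilings. In: \emph{Complexity, Logic, and
Recursion Theory}. Marcel Dekker, 1997, pp.~331--363.

\bibitem{FGR05}
Fern\'andez M, Godoy G, Rubio A. Orderings for innermost termination. In:
RTA 2005, LNCS 3467. Springer, 2005, pp.~17--31.

\bibitem{FW78}
Fortune S, Wyllie J. Parallelism in random access machines. In: STOC 1978. ACM,
1978, pp.~114--118.

\bibitem{FGHAS17}
Frohn F, Giesl J, Hensel J, Aschermann C, Str\"oder T. Lower bounds for runtime
complexity of term rewriting. \emph{J. Autom. Reason.}, 2017. 59(1):121--163.

\bibitem{Fuh19}
Fuhs C. Transforming derivational complexity of term rewriting to runtime
complexity. In: FroCoS 2019, LNCS 11715. Springer, 2019.

\bibitem{AProVE}
Giesl J, et al. Analyzing program termination and complexity automatically with
AProVE. \emph{J. Autom. Reason.}, 2017. 58(1):3--31.

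\bibitem{HM14}
Hirokawa N, Moser G. Automated complexity analysis based on context-sensitive
rewriting. In: RTA-TLCA 2014, LNCS 8560. Springer, 2014, pp.~257--271.

\bibitem{HS15}
Hoffmann J, Shao Z. Automatic static cost analysis for parallel programs. In:
ESOP 2015, LNCS 9032. Springer, 2015, pp.~132--157.

\bibitem{KDG24}
Kassing JC, Dollase S, Giesl J. A complete dependency pair framework for
almost-sure innermost termination of probabilistic term rewriting. In:
FLOPS 2024. arXiv:2309.00344.

\bibitem{KSG25}
Kassing JC, Spitzer L, Giesl J. Dependency pairs for expected innermost runtime
complexity and strong almost-sure termination of probabilistic term rewriting.
In: PPDP 2025. arXiv:2507.12918.

\bibitem{MWT26}
Moine A, Westrick S, Tassarotti J. A separation logic for parallel time
complexity with work and span credits. \emph{Proc. ACM Program. Lang.}, 2026.
10(ICFP):281. arXiv:2607.11582.

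\bibitem{NEG13}
Noschinski L, Emmes F, Giesl J. Analyzing innermost runtime complexity of term
rewriting by dependency pairs. \emph{J. Autom. Reason.}, 2013. 51(1):27--56.

\bibitem{vO23}
van Oostrom V. Remarks on the full parallel innermost strategy. Note, 2023.

\bibitem{Sav78}
Savitch WJ. Parallel and nondeterministic time complexity classes. In:
ICALP 1978, LNCS 62. Springer, 1978.

\bibitem{Vui74}
Vuillemin J. Correct and optimal implementations of recursion in a simple
programming language. \emph{J. Comput. Syst. Sci.}, 1974. 9(3):332--354.

\bibitem{Zak83}
\v Z\'ak S. A Turing machine time hierarchy. \emph{Theor. Comput. Sci.}, 1983.
26(3):327--333.

\end{thebibliography}
\end{document}
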